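# Getting Anything from Pushing: The Full Range of Specific Heats and Conductivities in Non-equilibrium Steady States

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system coupled to two thermal baths has two specific heats. Zia, Praestgaard and Mouritsen showed that one of them can be negative, but did not expect that both could be. We determine the full range of possibilities. A smooth function $U(T_x,T_y)$ can be approximated, with any number of derivatives, by the steady state energy of finite systems *if and only if* it respects the bounds on the energies and reduces to a canonical average at $T_x=T_y$. One particle on a square lattice with walls is enough. In particular, *both* specific heats can be negative. With $N$ states they can be of order $-N$, which is the largest order possible. For three levels, we find the exact threshold in $|1/T_x-1/T_y|$ for this effect. A parallel result holds for conductivity: two lanes of hopping sites can approximate every smooth current–field curve allowed by the second law.

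## 1. Introduction

Warm the bath around a system in equilibrium, and its mean energy $U$ goes up. With two baths this rule is lost. Zia, Praestgaard and Mouritsen [1], hereafter ZPM, exhibited a three-level system in which one of the two specific heats is negative. They also solved a two-lane hopping model in which the current falls as the field rises. They did not expect both specific heats to be negative at once, and they argued that negative specific heat needs more than two distinct energy levels. Further examples and bounds have appeared since. Here we ask for the complete list of possible responses. The answer is that away from equilibrium, almost nothing survives of the equilibrium rule. Both specific heats can be negative, and two levels suffice if they are degenerate.

Section 2 sets up the dynamics and lists the constraints that every steady state obeys. In Section 3, we find the sharp threshold for two negative specific heats in a three-level system. Section 4 contains the main result, the characterization of all attainable functions $U(T_x,T_y)$. Section 5 does the same for the current. Related work is discussed in Section 6, and the longer calculations are collected in the Appendix.

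## 2. Constraints on Equilibrium and Non-equilibrium Steady States

Consider $N$ states with energies $E_i\in[0,W]$, and two baths $\alpha=x,y$. We set $k_B=1$ and $\beta_\alpha=1/T_\alpha$. Following ZPM, we use a master equation with Metropolis rates,

$$R(i\to j)=\sum_\alpha g^\alpha_{ij}\,\min\left[1,e^{-\beta_\alpha(E_j-E_i)}\right].\tag{1}$$

The couplings $g^\alpha_{ij}=g^\alpha_{ji}\ge0$ do not depend on the temperatures. The open links must connect all states, so that there is a unique steady state $P_i>0$. We study

$$U=\sum_iE_iP_i,\qquad C_\alpha=\frac{\partial U}{\partial T_\alpha}.$$

Two constraints are immediate:

- **(i)** $0\le U\le W$.
- **(ii)** On the diagonal $\beta_x=\beta_y=\beta$, the energy is a canonical average, for some probability measure $\nu$ on $[0,W]$ (the density of states):

$$U(\beta,\beta)=U_\nu(\beta)\equiv\frac{\int Ee^{-\beta E}\,d\nu(E)}{\int e^{-\beta E}\,d\nu(E)}.$$

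We will need two standard tools. The first is the spanning tree formula [2]: $P_i$ is proportional to the sum, over spanning trees directed towards the root $i$, of the product of the rates on the tree. Thus $P$ depends smoothly on the rates as long as the states remain connected.

Regard the two baths as providing separate links. A rooted tree then has weight proportional to $e^{-\beta_xH_x-\beta_yH_y}$, where $H_\alpha$ is the total energy climbed on its $\alpha$-links. Differentiation gives $T_\alpha^2C_\alpha=\mathrm{Cov}(E_{\rm root},H_\alpha)$ in the ensemble of rooted trees. Since $0\le H_\alpha\le(N-1)W$,

$$|C_\alpha|\le\frac{(N-1)W^2}{4T_\alpha^2}.\tag{2}$$

The second tool is the Poisson equation [3],

$$\sum_jR(i\to j)(V_j-V_i)=U-E_i,\tag{3}$$

which determines $V$ up to a constant. Stationarity gives $\sum_{ij}P_iR(i\to j)(V_j-V_i)=0$ for every function $V$. Differentiating with $V$ held fixed and using (3), we obtain

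$$T_\alpha^2C_\alpha=\sum_{E_j>E_i}P_i\,g^\alpha_{ij}\,(E_j-E_i)\,e^{-\beta_\alpha(E_j-E_i)}\,(V_j-V_i).\tag{4}$$

With only two states, (3) makes $V$ increase with the energy, so neither specific heat is negative.

Throughout, a smooth function on a compact domain is said to be *approximated* by a class of systems in the following sense. For every $k$ and every $\eta>0$, some member of the class reproduces the function and all its derivatives up to order $k$, uniformly to within $\eta$.

## 3. Small Systems with Two Negative Specific Heats

### 3.1 A sharp threshold for three states

Take the three levels $0<\varepsilon_1<\varepsilon_2$ of ZPM, with $\delta=\varepsilon_2-\varepsilon_1$, but allow each link to couple to both baths. Call the couplings $a_\alpha$ for $0\leftrightarrow1$, $b_\alpha$ for $1\leftrightarrow2$, and $c_\alpha$ for $0\leftrightarrow2$. Let $x$ be the colder bath, and put $\theta=\beta_x-\beta_y\ge0$. The calculation in Section 7.1 gives the following.

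**Result A.** *Both specific heats can be negative only if*

$$\delta\,\sinh\frac{\theta\varepsilon_1}{2}>\varepsilon_1\left[\cosh\frac{\theta\varepsilon_1}{2}+e^{-\theta\delta/2}\right].\tag{5}$$

*Conversely, suppose (5) holds. Then, at all sufficiently low temperatures with this value of $\theta$, there are couplings for which $C_x<0$ and $C_y<0$.*

Condition (5) requires $\varepsilon_2>2\varepsilon_1$. In that case, the difference of its two sides increases with $\theta$, so there is a single threshold. For the spectrum $\varepsilon_2=4\varepsilon_1$ plotted by ZPM, (5) becomes

$$\theta\varepsilon_1>\ln(1+\sqrt2).$$

There is also a threshold valid for all three-level spectra. Using $\tanh t\le t$ and $\cosh t\le e^t$ in (5), we find $\theta\varepsilon_2/2>1+e^{-\theta\varepsilon_2/2}$. Therefore

$$\theta\varepsilon_2>2t_*\approx2.557,\qquad\text{where }t_*=1+e^{-t_*}.$$

Letting $\varepsilon_1\to0$ in (5) shows that this constant is optimal.

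As an illustration, take $\varepsilon_1=1$, $\varepsilon_2=4$, $b_x=b_y=c_x=1$ and $a_y=a=1/100$, with $a_x=c_y=0$. With $Y_\alpha=e^{-\beta_\alpha}$ and $B=Y_x^3+Y_y^3$, the tree formula gives

$$P_0:P_1:P_2=(3a+B):(3aY_y+2Y_x^4):\left(Y_x^4(a+B)+aY_yB\right).$$

At $Y_y=1/2$ and $Y_x=1/100$, differentiation yields $T_y^2C_y\approx-0.089$ and $T_x^2C_x\approx-0.92\,Y_x^3$.

The threshold is special to three states. *For any $\theta>0$ and $W>0$, there is a four-state system with energies in $[0,W]$ whose two specific heats are negative at some temperatures with $\beta_x-\beta_y=\theta$.* This is shown in Section 7.2.

### 3.2 An intuitive picture

In the illustration, the hot bath slowly fills level 1 through the direct link. The route $1\to2\to0$ acts as a drain, because the return trip requires a long climb in the cold bath. Both baths help with the step $1\to2$, so warming either one opens the drain further. If level 2 is high enough, this effect outweighs the faster filling.

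### 3.3 Energy flux

The basic three-level model of ZPM carries no energy flux, and for such systems their expectation is correct.

Suppose the flux vanishes at one pair of unequal temperatures. The entropy production is the flux times $|\beta_x-\beta_y|$, so it vanishes too. Every link is then separately balanced [2]. At these temperatures, define

$$E^x_i=-\frac{\ln P_i+\beta_yE_i}{\beta_x-\beta_y},\qquad E^y_i=E_i-E^x_i.$$

Only $E^x$ changes across an $x$-link, and only $E^y$ changes across a $y$-link. Hence $P\propto e^{-\beta_xE^x-\beta_yE^y}$ is the steady state at *all* temperatures, and

$$T_x^2C_x+T_y^2C_y=\mathrm{Var}(E)\ge0.$$

Thus two negative specific heats require an energy flux, and hence loops of probability current. We now use such loops as building blocks.

## 4. Mazes with Arbitrary Specific Heats

### 4.1 Set up and a single loop

A *maze* is a finite connected subgraph of the square lattice, with an energy assigned to each site. Missing bonds are walls. One particle hops in the maze, with Metropolis rates at $T_x$ on horizontal bonds and at $T_y$ on vertical bonds. All couplings are therefore 0 or 1.

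Fix levels $\mathcal E_1<\dots<\mathcal E_M$ with $M\ge2$. Fix also a square $K=[\beta_-,\beta_+]^2$ in the $(\beta_x,\beta_y)$ plane, with $0<\beta_-<\beta_+<\infty$. Call a site *low* if its energy is $\mathcal E_1$ and *high* if it is $\mathcal E_2$. With $\epsilon=\mathcal E_2-\mathcal E_1$, put

$$x=e^{-\beta_x\epsilon},\qquad y=e^{-\beta_y\epsilon},\qquad\tau=y/x.$$

The diagonal of $K$ is $\tau=1$.

A *segment* is a maze of low and high sites with two marked low sites in row 0. These are an entrance $s$ in its leftmost column and an exit $t$ in its rightmost column. Its *gain* is

$$\psi=\ln(P_t/P_s).$$

If removing a bond disconnects a maze, that bond carries no steady current. The probabilities at its two ends are then in the Boltzmann ratio. Moreover, on each side the steady state is proportional to that of the side in isolation. So if two segments are joined, exit to entrance, by a horizontal bond, *their gains add exactly*. The mirror image of a segment has the opposite gain.

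Our basic segment is a loop. Choose an even $b\ge2$, and integers $n\ge b+2$ and $h>b$. Join $s=(0,0)$ to $t=(n,0)$ by two arms:

- The upper arm is a straight row of low sites.
- The lower arm starts with a staircase, stepping down and then right $b$ times to reach $(b,-b)$. Its sites $(j,-j)$ are low and its sites $(j,-j-1)$ are high. The arm continues down to $(b,-h)$, right to $(n,-h)$, and up to $t$. All sites strictly between $(b,-b)$ and $t$ are high.

Along an arm, let $k_l^\pm$ be the forward and backward rates on bond $l$. Put $\rho_0=1$ and $\rho_{l+1}=\rho_lk_l^+/k_l^-$. The steady current is the same on every bond of the arm:

$$I=\rho_lk_l^+\left(\frac{P_l}{\rho_l}-\frac{P_{l+1}}{\rho_{l+1}}\right).$$

Summing over the bonds,

$$I\,\Omega=P_s-\frac{P_t}{\rho_{\rm end}},\qquad\Omega=\sum_l\frac1{\rho_lk_l^+}.$$

For the upper arm, $\rho_{\rm end}=1$ and $\Omega=n$.

On the staircase, the particle gains energy on vertical bonds and loses it on horizontal ones. Each pair of steps therefore multiplies $\rho$ by $\tau$. It follows that $\rho=y\tau^b$ on the long high stretch, and that $\rho_{\rm end}=\tau^b$. All but $2b+2$ of the $n+2h$ bonds of the lower arm lie in that stretch. For this arm, then,

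$$\Omega=\frac{n+2h}{y\tau^b}+\Omega_0,$$

where $\Omega_0$ is smooth on $K$ and independent of $n$ and $h$.

The currents in the two arms sum to zero. With $\Omega$ now denoting the value for the lower arm, this gives

$$\frac{P_t}{P_s}=\frac{1+n/\Omega}{1+n\tau^{-b}/\Omega}.$$

Let $n,h\to\infty$ with $n/(n+2h)\to c\in(0,1)$. The gain converges, with all derivatives on $K$, to

$$\gamma_b(c)=\ln(1+c\,y\tau^b)-\ln(1+c\,y).\tag{6}$$

### 4.2 Many loops

Every gain vanishes on the diagonal, by detailed balance. This is the only restriction on gains:

*Every smooth function on $K$ that vanishes on the diagonal is approximated by the gains of strings of loops and mirrored loops.*

To prove it, fix $k$, and let $\mathcal G$ be the closure of the set of these gains in $C^k(K)$. By Section 4.1, $\mathcal G$ is a closed additive group. It contains $\gamma_b(c)$ for $0\le c<1$.

For $m\ge1$ and small $c$, the group therefore contains the finite difference

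$$\sum_{l=0}^m(-1)^{m-l}\binom ml\gamma_b(lc)=(-1)^{m-1}(m-1)!\;c^m\,y^m(\tau^{bm}-1)+O(c^{m+1}),$$

where the error is measured in $C^k(K)$. Multiply by the integer $\lfloor\lambda c^{-m}\rfloor$, with $\lambda$ any real number, and let $c\to0$. We conclude that $\mathcal G$ contains every real multiple of $y^m(\tau^{bm}-1)$.

Summing over even $b$, it contains $y^m[Q(\tau^{2m})-Q(1)]$ for every polynomial $Q$. On $K$, the variable $\tau$ is bounded away from 0 and $\infty$. By the Weierstrass theorem with derivatives, polynomials in $\tau^{2m}$ approximate every smooth function of $\tau$. Hence $\mathcal G$ contains all real linear combinations of

$$y^m(\tau^l-1),\qquad m,l\ge1.$$

Finally, let $f$ be smooth and vanish on the diagonal. In the coordinates $(y,\tau)$, choose polynomials $Q_n(y,\tau)\to f/y$ in $C^k(K)$. For each point $(y,\tau)$ of the square $K$, the point $(y,1)$ lies on its diagonal. So $Q_n(y,1)\to0$ in $C^k$. The functions $y[Q_n(y,\tau)-Q_n(y,1)]$ belong to $\mathcal G$ and converge to $f$, which completes the proof.

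We can now prescribe the entire distribution of the energy.

**Result B.** *Let $p_1,\dots,p_M$ be smooth positive functions on $K$ with sum 1. Suppose that on the diagonal $p_j\propto\nu_je^{-\beta\mathcal E_j}$, for some constants $\nu_j>0$. Then the $p_j$ are approximated, simultaneously, by the steady state occupations of the levels $\mathcal E_j$ in mazes.*

Indeed, the functions

$$f_j=\ln\frac{p_j/\nu_j}{p_1/\nu_1}+\beta_x(\mathcal E_j-\mathcal E_1)$$

vanish on the diagonal, and $f_1=0$. Lay out $M$ straight horizontal *halls* in row 0, with hall $j$ made of $\lfloor n\nu_j\rfloor$ sites of energy $\mathcal E_j$. Between halls $j$ and $j+1$, insert a segment whose gain $\psi_j$ approximates $f_{j+1}-f_j$. Attach it by horizontal bonds.

These bonds, and all the bonds within the halls, carry no current. Relative to a site in hall 1, each site in hall $j$ therefore has probability exactly

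$$\exp\left[\psi_1+\dots+\psi_{j-1}-\beta_x(\mathcal E_j-\mathcal E_1)\right].$$

This approximates $(p_j/\nu_j)/(p_1/\nu_1)$. The segments have a fixed number of sites, whose relative probabilities do not depend on $n$. As $n\to\infty$, their share of the probability vanishes with all its derivatives. This proves Result B.

Passing from occupations to the mean energy takes only a short further argument, given in Section 7.3. It yields our main result.

**Result C.** *A smooth function on $K$ is approximated by the mean energies of finite two-bath systems with energies in $[0,W]$ if and only if it satisfies (i) and (ii). When it does, mazes suffice.*

For example, take any compact set $K'\subset K$ that avoids the diagonal. Near $K'$, let $f=W/2+\eta(\beta_x+\beta_y)$ with a small $\eta>0$. Interpolate smoothly, within $(0,W)$, to a canonical curve of the two levels $0$ and $W$ on the diagonal. Result B, with $p_2=f/W$, then gives *one maze, with only two energy levels, whose specific heats are both negative throughout $K'$*. In the same way, a specific heat can be made to change sign any number of times.

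The size of the effect is limited only by the number of states, as we show in Section 7.4.

**Result D.** *Fix $W$ and any two unequal temperatures. There is a constant $c_0>0$ such that, for every sufficiently large $N$, some maze with $N$ sites and the two levels $0$ and $W$ has*

$$C_x\le-c_0N\quad\text{and}\quad C_y\le-c_0N.$$

*By (2), the order $N$ cannot be improved.*

### 4.3 An explicit realization: the two-temperature lattice gas

The two-level mazes need no external potential. Consider the Ising lattice gas used by ZPM, with energy $-\epsilon$ per neighboring pair of particles and two-temperature Kawasaki dynamics. Add walls that block hops but not the interaction. Put one mobile particle in the maze, and immobile, walled-in particles at the following places:

- in each loop, at $(j+1,-j)$ for odd $j<b$;
- directly above each low site of row 0, except the site $(2,0)$ of each loop.

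Use the mirrored positions for mirrored loops. Every low site then has exactly one immobile neighbor, and every high site has none. Up to a constant, the energy of the gas is the site energy of the mobile particle.

Result B with $M=2$ therefore holds for this lattice gas. Tiling the plane with sealed copies gives a macroscopic gas with the prescribed energy per copy.

## 5. A Model with Arbitrary Conductivity

### 5.1 Set up and the single lane case

Now consider one particle on a ring of $L\ge3$ columns, with one site per lane in each column. It may hop within a column, or to any site of a neighboring column. The rates are

$$R(s\to s')=\frac{c_{ss'}}{q_s}\,e^{F\Delta/2},\qquad c_{ss'}=c_{s's}\ge0.\tag{7}$$

Here $\Delta=0,\pm1$ is the displacement along the ring, and $F$ is the field in thermal units. The weight $q_s>0$ is the Boltzmann factor of the site energy. Neither $c$ nor $q$ depends on $F$. Up to an overall normalization of the rates, the ZPM model has two lanes, $q_s=1$ and $c_{ss'}\in\{0,1\}$.

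Let $J(F)$ be the steady current between neighboring columns. The entropy production is $LFJ$, so

$$F\,J(F)\ge0.\tag{8}$$

With one lane there is a much stronger constraint. If $c_i>0$ is the coupling between sites $i$ and $i+1$, then

$$J=c_i\left(e^{F/2}P_i/q_i-e^{-F/2}P_{i+1}/q_{i+1}\right).$$

For $F>0$, iterating this relation and normalizing gives the known formula [4]

$$\frac1J=\sum_{i=0}^{L-1}\sum_{n\ge0}\frac{q_i}{c_{i+n}}\,e^{-(n+1/2)F}.$$

Thus $J$ increases with $F$. By reflection, it also increases for $F<0$.

### 5.2 Two lane case

Number the sites $0,\dots,L-1$ along the first lane and $L,\dots,2L-1$ along the second. Then $m$ and $m+L$ share a column. Open only the following links:

- the links $j\leftrightarrow j+1$ for $0\le j\le2L-2$, with coupling $1/\eta$;
- the rungs $m\leftrightarrow m+L$, with couplings $c_m$.

The first set forms an open spiral that winds twice around the ring. As $\eta\to0$, the particle equilibrates along it:

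$$P_j\to q_jz^j/Z,\qquad z=e^F,\qquad Z=\sum_jq_jz^j.$$

After rescaling time by $\eta$, the limiting rates are those of the connected spiral. So the convergence holds with all derivatives in $F$, on bounded intervals.

The only link across the seam of the ring is $L-1\leftrightarrow L$. Whatever flows through it returns through the rungs, so

$$J=\sum_mc_m\left(\frac{P_{m+L}}{q_{m+L}}-\frac{P_m}{q_m}\right)\longrightarrow\frac{z^L-1}{Z}\sum_{m=0}^{L-1}c_mz^m.$$

Choose the $q_j$ to be the coefficients of $Z=(1+z+\dots+z^{L-1})(1+z)^L$, which are all positive. With $p=z/(1+z)$, the limit becomes

$$J=\tanh\frac F2\;\sum_{m=0}^{L-1}c_m\,p^m(1-p)^{L-1-m}.\tag{9}$$

Let $f$ be any smooth function on $[-F_0,F_0]$ with $Ff(F)\ge0$. Then $\sigma=f/\tanh(F/2)$ is smooth and non-negative. After adding an arbitrarily small constant, we may extend $\sigma$ to a smooth positive function of $p\in[0,1]$. Set

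$$c_m=\binom{L-1}{m}\,\sigma\!\left(\frac m{L-1}\right).$$

The sum in (9) is now the Bernstein polynomial of $\sigma$. These polynomials converge uniformly to a smooth function, together with each of their derivatives [5]. Taking $L$ large and then $\eta$ small, and recalling (8), we obtain the following.

**Result E.** *A smooth function $f$ on $[-F_0,F_0]$ is approximated by the currents of two-lane models if and only if $Ff(F)\ge0$.*

In particular, the conductivity can be negative on any finite collection of disjoint closed intervals that avoid $F=0$. By Section 5.1, two lanes are the minimum for this.

## 6. Concluding Remarks

We have characterized the possible energies and currents of these steady states, up to arbitrarily small errors. The energy must be bounded, and canonical at equal temperatures. The current must flow along the field. Nothing else is required. Restrictions do appear for small systems, in the form of the threshold (5) and the bound (2).

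The closest earlier work is that of ZPM [1]. Negative values are also known for a different heat capacity, defined through excess heat [6,7]. Negative differential mobility has been explained by trapping and dynamical activity [8,9]. General bounds on steady state response are given in [10–12]. They concern individual rates or involve further data, such as thermodynamic forces or Fisher information. Result C shows that a bound on $U$ and its derivatives alone, valid for all system sizes, can say no more than (i) and (ii).

The staircase of Section 4 is a lattice version of Landauer's blowtorch [13]. Maes and Netočný [14] proved that kinetics can reverse the order of two occupations at a given temperature. In Result B, one fixed geometry controls the whole temperature dependence.

Floyd et al. [15] studied the limits on the input–output functions of Markov networks. Lipka-Bartosik et al. [16] proved universal approximation for networks of reservoirs with nonlinear transport laws, taking negative differential conductance as an ingredient. Here the anomalous response is derived from a linear master equation. The idea of building a prescribed function from simple random steps, and the use of Bernstein polynomials for this purpose, come from work on Bernoulli factories [17–19]. Those constructions need not obey local detailed balance with respect to a fixed energy, which is the source of constraint (ii).

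Our mazes are designed structures, and in general we have not estimated how large they must be for a given accuracy. We have not determined the best constant in Result D. Nor do our results decide the signs of the specific heats of the homogeneous two-temperature lattice gas in the thermodynamic limit.

## 7. Appendix

### 7.1 Three states

Let $a,b,c$ be the couplings summed over both baths. These are the downward rates. With $X_\alpha=e^{-\beta_\alpha\delta}$ and $Y_\alpha=e^{-\beta_\alpha\varepsilon_1}$, the upward rates are

$$A=\sum_\alpha a_\alpha Y_\alpha,\qquad B=\sum_\alpha b_\alpha X_\alpha,\qquad D=\sum_\alpha c_\alpha X_\alpha Y_\alpha.$$

Put $\lambda=c/(b+c)$, $\mu=b/(b+c)$ and $\kappa=\lambda b=\mu c$. Eliminating $P_2$ from the master equation gives

$$r\equiv\frac{P_1}{P_0}=\frac{A+\mu D}{a+\lambda B}.\tag{10}$$

In (3), set $V_0=0$ and $V_1=u$. The three equations yield

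$$V_2=\mu u+s,\qquad s=\frac{\varepsilon_2-U}{b+c}>0,$$

$$Au+DV_2=U,\qquad u=\frac{\varepsilon_1+s(B-D)}{a+A+\lambda B+\mu D}.\tag{11}$$

Equation (4) becomes

$$T_\alpha^2C_\alpha/P_0=u\,\Gamma_\alpha+s\,\Lambda_\alpha,\tag{12}$$

where

$$\Gamma_\alpha=\varepsilon_1a_\alpha Y_\alpha+\varepsilon_2\mu c_\alpha X_\alpha Y_\alpha-\delta r\lambda b_\alpha X_\alpha,\qquad\Lambda_\alpha=\delta rb_\alpha X_\alpha+\varepsilon_2c_\alpha X_\alpha Y_\alpha\ge0.$$

*Necessity.* Suppose both specific heats are negative. If $u\le0$, then (11) gives $V_2>0$. Summing (4) over the baths, we would get

$$\sum_\alpha T_\alpha^2C_\alpha/P_0=\varepsilon_1Au+\delta rB(V_2-u)+\varepsilon_2DV_2\ge\varepsilon_1U>0.$$

Hence $u>0$, and (12) requires $\Gamma_\alpha<0$ for both baths. With $\omega=\varepsilon_1/\delta$ and $z_\alpha=Y_\alpha/r$, this reads

$$\lambda b_\alpha>\omega\,a_\alpha z_\alpha/X_\alpha+(1+\omega)\,\mu c_\alpha z_\alpha.\tag{13}$$

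In particular, $\kappa>0$.

Multiply (13) by $X_\alpha$, sum over $\alpha$, and use (10). Since $z_x\le z_y$ and $X_x\le X_y$, we find

$$(1-\omega)\sum_\alpha a_\alpha z_\alpha-a>\omega\sum_\alpha\mu c_\alpha X_\alpha z_\alpha\ge\omega\kappa X_xz_x>0.$$

So $\omega<1$, $a>0$, and

$$a\,[(1-\omega)z_y-1]>\omega\kappa X_xz_x.\tag{14}$$

Because $\delta>\varepsilon_1$, the ratio $z_\alpha/X_\alpha$ is smallest for the hot bath. Summing (13) directly therefore gives

$$\kappa\,[1-(1+\omega)z_x]>\omega\,a\,z_y/X_y.\tag{15}$$

Put $\rho=z_y/z_x=e^{\theta\varepsilon_1}$ and $\chi=X_x/X_y=e^{-\theta\delta}$. The product of (14) and (15) is

$$\left[\frac1{z_x}-(1+\omega)\right]\left[(1-\omega)\rho-\frac1{z_x}\right]>\omega^2\rho\chi,\tag{16}$$

with both brackets positive. The inequality of arithmetic and geometric means now gives

$$(1-\omega)\rho-(1+\omega)>2\omega\sqrt{\rho\chi}.$$

Multiplied by $\delta/(2\sqrt\rho)$, this is (5).

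*Sufficiency.* Assume (5). Choose $z_x$ so that the two brackets in (16) are equal. They are then positive, and (16) holds. Put $z_y=\rho z_x$, and for $\hat a>0$ define

$$S_1=1-(1+\omega)z_x-\omega\hat az_y,\qquad S_2=\hat a\,[(1-\omega)z_y-1]-\omega\chi z_x.$$

By (16), both are positive on an interval of $\hat a$, across which $S_2/S_1$ runs from 0 to $\infty$. Choose $\hat a$ with $\chi<S_2/S_1<1$. The equations

$$\sigma_x+\sigma_y=S_1,\qquad\chi\sigma_x+\sigma_y=S_2$$

then have a positive solution. Take $a_x=c_y=0$ and

$$a_y=\hat aX_y,\qquad c_x=2,\qquad b_x=2[(1+\omega)z_x+\sigma_x],\qquad b_y=2[\omega\hat az_y+\sigma_y].$$

Here $X_y$ is evaluated at the chosen temperatures, and the couplings are held fixed when we differentiate.

The first equation for the $\sigma$'s gives $b=2$, so $\lambda=\mu=1/2$. The second says that $r=Y_x/z_x$ solves (10). Substituting,

$$\Gamma_\alpha=-\delta\sigma_\alpha\,rX_\alpha,\qquad\Lambda_\alpha=(\delta b_\alpha+\varepsilon_2c_\alpha z_\alpha)\,rX_\alpha.$$

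The coefficients of $rX_\alpha$ depend on the temperatures only through $\theta$.

Now lower both temperatures at fixed $\theta$. We have $s\le\varepsilon_2/4$, while $a,A,B,D\to0$. By (11), $u\to\infty$. So (12) is eventually negative for both baths.

### 7.2 Four states

Take energies $0$, $\varepsilon_1$, $W/2$, $W$, with $0<\varepsilon_1<W/2$. Write $\beta_\alpha=\beta+\xi_\alpha$, where $\beta$ is a fixed parameter. We will work at $\xi_x=\theta/2$ and $\xi_y=-\theta/2$. The links are as follows:

- The two lowest states are linked by bath $x$, with coupling 1.
- The state $W$ is linked to $0$ by bath $x$ and to $\varepsilon_1$ by bath $y$. Both couplings are $2\eta e^{\beta(W-\varepsilon_1)}$.
- The state $W/2$ is linked to $0$ by bath $y$ and to $\varepsilon_1$ by bath $x$. Both couplings are $4\eta e^{\beta(W/2-\varepsilon_1)}$.

Eliminating the two upper states, the ratio of the two lowest occupations is

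$$r=e^{-\beta\varepsilon_1}\,\frac{e^{-\xi_x\varepsilon_1}+\eta e^{-\xi_xW}+2\eta e^{-\xi_yW/2}}{1+\eta e^{-\xi_y(W-\varepsilon_1)}+2\eta e^{-\xi_x(W/2-\varepsilon_1)}}.$$

At $\varepsilon_1=0$,

$$\partial_{\xi_x}\ln r=\eta W\left(e^{-\xi_xW/2}-e^{-\xi_xW}\right)+O(\eta^2),$$

$$\partial_{\xi_y}\ln r=\eta W\left(e^{-\xi_yW}-e^{-\xi_yW/2}\right)+O(\eta^2).$$

Both are positive for small $\eta$, since $\xi_y<0<\xi_x$. They remain positive for small $\varepsilon_1>0$, and they do not depend on $\beta$.

As $\beta\to\infty$, the upper occupations and their $\xi$-derivatives are $O(e^{-\beta W/2})$, which is negligible compared with $r$. Hence $U=\varepsilon_1r+o(r)$, and the same holds for first derivatives. For large $\beta$, $U$ increases with both $\beta_x$ and $\beta_y$.

### 7.3 From occupations to the energy

*Necessity.* Condition (i) clearly passes to limits. So does (ii), because the probability measures on $[0,W]$ are weakly compact, and $U_\nu$ depends continuously on $\nu$.

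*Sufficiency.* Let $f$ satisfy (i) and (ii). We first reduce to the case $0<f<W$.

- If $\nu$ is not a point mass at $0$ or $W$, replace $f$ by $(1-\eta)f+\eta U_\nu(\beta_x)$. This leaves the diagonal unchanged.
- Otherwise, replace $f$ by $(1-\eta)f+\eta W/2$. Its diagonal corresponds to an interior point mass.

Next choose a measure $\nu'$ weakly close to $\nu$, with finitely many atoms $\mathcal E_j$ that include $0$ and $W$. Then $U_{\nu'}$ is close to $U_\nu$ on $[\beta_-,\beta_+]$, with any prescribed number of derivatives. The function

$$\tilde f=f+U_{\nu'}(\beta_x)-U_\nu(\beta_x)$$

is therefore close to $f$. It lies in $(0,W)$ and equals $U_{\nu'}$ on the diagonal.

The derivative of $U_{\nu'}$ is minus a positive variance, so $U_{\nu'}$ is a diffeomorphism from $\mathbb R$ onto $(0,W)$. Put $\hat\beta=U_{\nu'}^{-1}(\tilde f)$ and $p_j\propto\nu'_je^{-\hat\beta\mathcal E_j}$. These occupations satisfy the hypotheses of Result B, and their mean energy is $\tilde f$. This proves Result C.

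### 7.4 Growth with the number of states

Use the levels $0$ and $W$. The given temperatures lie off the diagonal. By Section 4.2, there are two segments whose gains satisfy, at these temperatures,

$$\psi_+>0>\psi_-,\qquad\partial\psi_\pm/\partial\beta_\alpha\ge W\quad(\alpha=x,y).$$

String together $m$ of them. Use the second whenever the accumulated gain is positive, and the first otherwise. The accumulated gain then stays bounded, uniformly in $m$. Attach a low hall of $n\ge m$ sites on the left, and a high hall of $n$ or $n+1$ sites on the right.

Let $w_i$ be the probability of site $i$ relative to a site in the left hall. At the given temperatures, with constants independent of $m$ and $n$:

- every $w_i$ lies between two positive constants;
- every $|\partial\ln w_i/\partial\beta_\alpha|$ is $O(m)$;
- in the right hall, $\partial\ln w_i/\partial\beta_\alpha\ge(m-1)W$.

Now use

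$$\frac{\partial U}{\partial\beta_\alpha}=\sum_{i<j}P_iP_j\,(E_i-E_j)\,\frac{\partial\ln(w_i/w_j)}{\partial\beta_\alpha}.$$

Pairs within one hall contribute zero. Pairs in different halls contribute at least $c_1(m-1)$, with $c_1>0$. The remaining $O(mn)$ pairs contribute at most $c_2m^2/n$ in absolute value.

Given $N$, take $m=\lfloor\zeta N\rfloor$ with a small fixed $\zeta>0$, and share the remaining sites between the halls. For large $N$, the term $c_1(m-1)$ dominates. Thus $C_\alpha=-\beta_\alpha^2\,\partial U/\partial\beta_\alpha\le-c_0N$ for both baths, which is Result D.
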